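# Multiplicative sequences of polynomial complexity, and multiplicative morphic sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klurman and Kurlberg proved that a completely multiplicative automatic sequence essentially coincides with a Dirichlet character or vanishes at all large primes. Konieczny, Lemańczyk and Müllner later classified all multiplicative automatic sequences. We show that every multiplicative sequence of polynomial subword complexity either essentially coincides with a Dirichlet character or has polynomially sparse support. We classify the multiplicative morphic sequences: they are automatic, apart from one explicit family supported on perfect powers. We also prove that a completely multiplicative sequence is automatic if and only if its complexity is at most linear.

## 1. Introduction

Throughout, $f:\mathbb N\to\mathbb C$ is multiplicative, satisfies $f(1)=1$, and takes finitely many values. Its *complexity* $\kappa_f(k)$ is the number of distinct words (*factors*) $f(n+1)\cdots f(n+k)$ with $n\ge0$.

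A sequence is *morphic* if it is the image, under a morphism, of a fixed point $\sigma^\infty(a)$ of a morphism $\sigma$ on a finite alphabet. By Cobham's theorem, automatic sequences are the letter-to-letter images of fixed points of constant-length morphisms. Automatic sequences have complexity $O(k)$, and morphic sequences have complexity $O(k^2)$ [AS, Chapters 6, 7, 10].

### Previous results

Klurman and Kurlberg [KK1], and independently Li [Li], proved that a completely multiplicative automatic $f$ agrees at all large primes with a Dirichlet character or with $0$. Complete multiplicativity was removed in [KK2] and [Ko1], which settled a conjecture of Bell, Bruin and Coons. The definitive result on automatic sequences is the following.

**Theorem (Konieczny–Lemańczyk–Müllner [KLM]).** *The multiplicative automatic sequences are exactly the sequences*
$$f(n)=f_1(v_p(n))\,f_2(n/p^{v_p(n)}),\tag{1}$$
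*where $p$ is prime, $f_1$ is eventually periodic with $f_1(0)=1$, and $f_2$ is multiplicative and eventually periodic.*

Bell and Smertnig [BS] extended this to coefficients of Mahler series. Their sequences are regular, so the finitely valued ones are again automatic. Konieczny [Ko2] partially classified the asymptotically automatic multiplicative sequences. Kasjan, Klurman and Lemańczyk [KKL] showed that $f$ is Toeplitz if and only if
$$f(n)=\chi(n)\ \text{ whenever }(n,Q)=1,\quad\text{for some Dirichlet character }\chi \bmod Q.\tag{2}$$

Lower bounds for complexity are known for particular classes. Matomäki, Radziwiłł, Tao, Teräväinen and Ziegler [MRTTZ] proved superpolynomial complexity for the Liouville function and for a class of non-pretentious functions with values in roots of unity. Hu [Hu] and Bodart [Bo] treated certain functions that differ from $1$ on a thin set of primes.

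### New results

Put
$$S=\{n:f(n)\ne0\},\qquad S(x)=|S\cap[1,x]|,\qquad Z=\{p\text{ prime}:f(p)=0\}.$$
Call $f$ *dense* if $\sum_{p\in Z}1/p<\infty$, and *sparse* otherwise.

**Theorem 1.**

*(a) Let $f$ be dense. If (2) holds, then $\kappa_f(k)\asymp k^r$ for an integer $r\ge0$. Otherwise $\kappa_f(k)/k^A\to\infty$ for every $A$.*

*(b) If $f$ is sparse and $\kappa_f(k)\ll k^A$ with $A\ge1$, then $S(x)\ll x^{1-1/(100A)}$.*

Thus polynomial complexity alone forces the Dirichlet character, unless the support is polynomially sparse. The integer $r$ is identified in Proposition 7.

**Theorem 2.** *The multiplicative sequence $f$ is morphic if and only if one of the following holds.*

*(i) $f$ is automatic, and hence of the form (1).*

*(ii) There are $d\ge2$ and a periodic multiplicative function $g$ such that $f(m^d)=g(m)$ for all $m$, and $f$ vanishes off the $d$-th powers.*

In case (ii) we have $f(p)=0\neq f(p^d)$ for infinitely many primes $p$. These sequences are therefore neither automatic nor completely multiplicative.

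**Theorem 3.** *For completely multiplicative $f$, the following are equivalent: $\kappa_f(k)=O(k)$; $f$ is morphic; $f$ is automatic.*

In particular, the conclusion of [KK1] holds for every completely multiplicative sequence of linear complexity.

The bound $O(k)$ is sharp up to logarithms. Consecutive numbers $2^a3^b$ near $x$ differ by at least $x/(\log x)^{O(1)}$ [Ti]. Their indicator function, which is not automatic, therefore has complexity at most $k(\log k)^{O(1)}$. Complete multiplicativity is also needed: by Proposition 7, $c(v_2(n))$ has complexity $O(k)$ for every $\pm1$-valued sequence $c$ with $c(0)=1$.

We write $[k]=\{1,\dots,k\}$. Implied constants may depend on $f$ and on fixed parameters. We often use the fact that if $n\in S$ and $p^e\,\|\,n$, then $p^e\in S$.

## 2. A sieve lemma and the sparse case

The following is a form of Montgomery's large sieve [Mo].

**Lemma 4.** *Let $\mathcal P$ be a set of at least $r$ primes, all at most $P$. Let $B$ be a set of integers in an interval of length $X\ge P^{4r}$. Suppose that $B$ misses at least $\theta p^2$ classes modulo $p^2$ for every $p\in\mathcal P$, where $0<\theta<1$. Then $|B|\ll_r X(\theta|\mathcal P|)^{-r}$.*

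*Proof.* Let $T(\alpha)=\sum_{b\in B}e^{2\pi ib\alpha}$. For $p\in\mathcal P$, Cauchy–Schwarz and Parseval give
$$|T(\alpha)|^2\le(1-\theta)\sum_{a\bmod p^2}|T(\alpha+a/p^2)|^2.$$
So the terms with $a\not\equiv0$ have sum at least $\theta|T(\alpha)|^2$. Start at $\alpha=0$, iterate this over $r$ distinct primes, and sum over the $r$-element subsets of $\mathcal P$. The resulting points $\sum a_i/p_i^2$ are distinct modulo $1$ and have denominators at most $P^{2r}$. The large sieve inequality gives
$$\binom{|\mathcal P|}{r}\theta^r|B|^2\ll(X+P^{4r})|B|.\qquad\square$$

**Proof of Theorem 1(b).** Let $r=\lceil4A\rceil+6$. Call an integer $P$ *rich* if $|Z\cap(P,2P]|\ge P^{3/4}$. Since $f$ is sparse, there are infinitely many rich integers. We claim that, uniformly for large rich $P$,
$$S(X)\ll XP^{-1/2}\qquad\text{for all }X\ge(2P)^{4r}.\tag{3}$$

Cover $[1,X]$ by consecutive blocks of length $P$. The blocks with at most $P^{1/2}$ elements of $S$ contribute $O(XP^{-1/2})$.

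Now fix a factor $w$ of length $P$ with more than $P^{1/2}$ nonzero letters. Let $B$ be the set of $b\in[0,X)$ with $f(b+1)\cdots f(b+P)=w$. If $w_i\ne0$ and $p\in Z\cap(P,2P]$, then no $b\in B$ satisfies $p\,\|\,b+i$. The indices $i$ are distinct modulo $p$, so $B$ misses at least $P^{1/2}(p-1)\ge\frac14P^{-1/2}p^2$ classes modulo $p^2$. Lemma 4 gives $|B|\ll XP^{-r/4}$. All such words together contribute $O(P^{A+1}XP^{-r/4})=O(XP^{-1/2})$. This proves (3).

Every prime outside $Z$ lies in $S$. By (3) and the prime number theorem, if $P$ is rich and sufficiently large, then every integer in $[P^{5r},P^{25r^2}]$ is rich. Replacing $P$ by $P^{5r}$ repeatedly, we see that all large integers are rich.

Taking $P=\lfloor X^{1/(4r)}/2\rfloor$ in (3) gives $S(X)\ll X^{1-1/(8r)}$. Finally, $8r\le100A$. $\square$

## 3. The dense case

Let $f$ be dense. If a value is taken at powers of infinitely many different primes, then all its powers are values of $f$. It is therefore zero or a root of unity. Hence there are $Q_0$ and a finite group $G$ of roots of unity such that
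$$g(n)=f(n)1_{(n,Q_0)=1}$$
takes values in $G\cup\{0\}$. We have $\kappa_g\le Q_0\kappa_f$. By Wintner's mean value theorem, the support of $g$ has natural density
$$\rho=\prod_p\Big(1-\frac1p\Big)\sum_{a\ge0}\frac{|g(p^a)|}{p^a}>0.$$

### 3.1. Functions far from every character

Let $\|\cdot\|_{U^s(I)}$ be the normalised Gowers norm on an interval $I$. Put
$$\mathbb D(g,h;Y)^2=\sum_{p\le Y}\frac{1-\operatorname{Re}g(p)\overline{h(p)}}p.$$
We use three known results.

**(U1)** [MRTTZ, Theorem 1.5]. Let $g$ be multiplicative with $|g|\le1$. Suppose that $\inf_{|t|\le Y}\mathbb D(g,\chi(n) n^{it};Y)\to\infty$ as $Y\to\infty$, for every Dirichlet character $\chi$. Then, for fixed integers $s,r\geq1$ and $X=K^{4r}$,
$$\frac1X\sum_{X\le b<2X}\|g\|_{U^s(b+[K])}\to0\qquad(K\to\infty).$$

**(U2)** (Green, Tao and Ziegler [GTZ]; for this form see [FHK, Theorem 2.2].) Let $W=\prod_{p<w}p$. Put $\Lambda_W(m)=\frac{\varphi(W)}W\log(Wm+1)$ if $Wm+1$ is prime, and $\Lambda_W(m)=0$ otherwise. Then, for each $s$,
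$$\lim_{w\to\infty}\limsup_{M\to\infty}\|\Lambda_W-1\|_{U^s([M])}=0.$$

**(U3)** (The generalised von Neumann inequality.) Let $\psi_0,\dots,\psi_s:\mathbb Z^2\to\mathbb Z$, $s\ge2$, be affine forms with pairwise independent linear parts, two of which are the coordinates. Let each $F_i$ be supported on an interval $I_i$ of $N$ integers, with $|F_i|\le1$ for $i\ge1$. Then
$$\Big|\sum_{x\in\mathbb Z^2}\prod_{i=0}^sF_i(\psi_i(x))\Big|\ll N^2\|F_0\|_{U^s(I_0)},$$
with a constant depending only on the linear parts. This is the usual $s$-fold Cauchy–Schwarz inequality in a cyclic group of prime order $\asymp N$.

The idea of deducing complexity bounds from (U1) comes from [MRTTZ], where the Liouville case of the next proposition is proved. The use of (U2) to pass to prime differences is as in [FHK]. Our version allows zeros and assumes nothing about the powers of $g$.

**Proposition 5.** *If $\sum_{g(p)\ne\chi(p)}1/p=\infty$ for every Dirichlet character $\chi$, then $\kappa_g(k)/k^A\to\infty$ for every $A$.*

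*Proof.* **Step 1: (U1) applies.** Suppose that $\mathbb D(g,\chi(n) n^{it};Y)$ is bounded along a sequence $Y\to\infty$ with $t=t(Y)\in[-Y,Y]$. Choose $\ell\geq 1$ with $g(p)^\ell=\chi(p)^\ell=1$ whenever $g(p)\chi(p)\ne0$.

For $|z|=1$ we have $1-\operatorname{Re}z^\ell\le\ell^2(1-\operatorname{Re}z)$. Since $f$ is dense, it follows that
$$\mathbb D(1,n^{i\ell t};Y)^2=\log\log Y-\log|\zeta(1+1/\log Y+i\ell t)|+O(1)$$
is bounded. The Vinogradov–Korobov bound $\zeta(\sigma+iu)\ll|u|^{-1}+\log^{2/3}(2+|u|)$, valid for $\sigma\ge1$, forces $t\ll1/\log Y$. Then $\sum_{p\le Y}|p^{it}-1|/p\ll1$, so $\mathbb D(g,\chi;Y)$ is bounded. This contradicts the hypothesis, because $g$ and $\chi$ take finitely many values.

**Step 2: set-up.** Suppose the conclusion fails. Then for some $A\geq1$ we have $\kappa_g(K)\le K^A$ for infinitely many $K$. Fix an integer $r>A$. Then fix $k$ with $\kappa_g(k)\le k^A$ and
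$$(|G|+1)k^A\Big(\frac2{\rho k}\Big)^{2r}(r^{2r}k^r+1)<\frac\rho8.\tag{4}$$
Let $\mathcal L$ be the set of vectors $\zeta v$, where $\zeta\in G\cup\{0\}$ and $v$ is a factor of $g$ of length $k$. For a prime $p$, multiplicativity gives
$$p\mid n\ \text{ and }\ p\nmid n/p+j\ \text{ for all }j\in[k]\quad\Longrightarrow\quad(g(n+jp))_{j\in[k]}\in\mathcal L.\tag{5}$$

We will choose $w$ large and then let $K\to\infty$. Put $X=K^{4r}$ and $M=\lfloor K/((2k+1)W)\rfloor$. Choose three independent random integers:

- $b$ uniformly in $[X,2X)$;
- $i$ uniformly in $[WM]$;
- $m\in[M]$ with probability proportional to $\Lambda_W(m)$.

Set $p=Wm+1$ and $u=(g(b+i+jp))_{j\in[k]}$. Note that $i+kp\le K$ and $\sum_{m\le M}\Lambda_W(m)\sim M$.

**Step 3: $u\notin\mathcal L$ with probability at least $\rho/4$.** Consider
$$\mathbb E\prod_{j=1}^k h_j(b+i+jp),$$
where all $|h_j|\le1$ and some $h_j$ equals $g$ or $\bar g$.

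Fix $b$ and write $i=Wn+c$ with $c\in[W]$ and $0\le n<M$. Apply (U3) to the forms $m,n,n+m,\dots,n+km$. It shows that replacing the weight $\Lambda_W$ by $1$ costs $O_k(\|\Lambda_W-1\|_{U^{k+1}([M])})+o(1)$, with a constant independent of $W$.

Next apply (U3) to the forms $i$, $m$ and $i+j(Wm+1)$ for $j\in[k]$. It shows that the unweighted average is $O_{k,W}(\|g\|_{U^{k+1}(b+[K])})$. By (U2) and (U1), we can therefore fix $w$ so that all these expectations have modulus at most $k^{-2r}$ for large $K$.

For $v\in\mathcal L$, expand $|\langle u,v\rangle|^{2r}$ as a sum over $2r$-tuples of indices. The bound just proved applies to every tuple in which some index occurs exactly once. There are at most $r^{2r}k^r$ other tuples. Hence
$$\mathbb E|\langle u,v\rangle|^{2r}\le r^{2r}k^r+1.$$
If $u=v$ then $\langle u,v\rangle=\|u\|_2^2$. So Markov's inequality and (4) give
$$\mathbb P(u\in\mathcal L,\ \|u\|_2^2\ge\rho k/2)<\rho/8.$$
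On the other hand, $\|u\|_2^2\le k$ and $\mathbb E\|u\|_2^2=(\rho+o(1))k$. Hence $\mathbb P(\|u\|_2^2\ge\rho k/2)\ge\rho/2-o(1)$, and the claim follows.

**Step 4: sieving.** The probability that $u\notin\mathcal L$, conditional on $b$, depends only on the word $g(b+1)\cdots g(b+K)$. Call this word *good* if that probability is at least $\rho/8$. At least $\rho X/8$ values of $b$ give good words.

Fix a good word. Let $\mathcal P$ be the set of primes $p=Wm+1>2k$, $m\in[M]$, such that $u\notin\mathcal L$ for at least $\rho WM/16$ values of $i$. These primes have total probability at least $\rho/16-o(1)$. Each has probability $O(\log K/K)$, so $|\mathcal P|\gg K/\log K$.

For $p\in\mathcal P$, the corresponding values of $i$ occupy at least $\rho p/48$ classes modulo $p$, since a class contains at most $3WM/p$ elements of $[WM]$. By (5), each such $i$ forbids $p-k$ classes modulo $p^2$ for the positions $b$ at which our word occurs. These classes are congruent to $-i$ modulo $p$. So at least $\rho p^2/96$ classes are forbidden in total.

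By Lemma 4, a good word occurs $O(X(\log K/K)^r)$ times with $b\in[X,2X)$. Therefore $\kappa_g(K)\gg(K/\log K)^r$ for all large $K$. This contradicts $r>A$. $\square$

### 3.2. Functions close to a character

The next proof is a Chinese remainder argument of the kind used in [Hu] and [Bo].

**Proposition 6.** *Let $\chi$ be a character modulo $q$, and suppose that $E=\{p:g(p)\ne\chi(p)\}$ satisfies $\sum_{p\in E}1/p<\infty$. If infinitely many primes have a power at which $g$ and $\chi$ differ, then $\kappa_g(k)\ge2^{\rho k}$ for all $k$.*

*Proof.* By averaging, there is $n_0\geq0$ such that $J=\{j\in[k]:g(n_0+j)\ne0\}$ has at least $\rho k$ elements. Fix $z>\max(k,q)$. Let $s_j$ be the part of $n_0+j$ composed of primes at most $z$, and put $R=q\prod_{p\le z}p\prod_{j\in[k]}s_j$. Choose distinct primes $p_j>z$ and exponents $a_j$, for $j\in J$, such that
$$\eta_j=g(p_j^{a_j})/\chi(p_j^{a_j})\ne1.$$

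Given $I\subseteq J$, impose the following conditions on $n$:

- $n\equiv n_0\pmod R$;
- $p_j^{a_j}\,\|\,n+j$ for $j\in I$;
- for every prime $p>z$ outside $\{p_j:j\in I\}$, none of $n+1,\dots,n+k$ is divisible by $p$ if $p\in E$, or by $p^2$ if $p\notin E$.

The conditions at primes up to $y$ hold on a set whose density is bounded below by a positive constant independent of $y$. For large $y$, the remaining conditions fail on a set of upper density at most
$$k\sum_{p\in E,\,p>y}p^{-1}+k\sum_{p>y}p^{-2},$$
which tends to $0$. So some $n$ satisfies all the conditions. For this $n$ and every $j\in J$,
$$g(n+j)=g(s_j)\,\chi\big((n_0+j)/s_j\big)\,\eta_j^{1_I(j)}.$$
The first two factors are nonzero and independent of $I$. Hence different sets $I$ give different words. $\square$

### 3.3. The exact order of growth

Assume (2). Write $Q=\prod p^{e_p}$ and $\chi=\prod_{p\mid Q}\chi_p$, where $\chi_p$ is a character modulo $p^{e_p}$. As in [KLM, §5], multiplicativity gives
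$$f=\prod_{p\mid Q}F_p,\qquad F_p(n)=c_p(v_p(n))\,\chi_p(n/p^{v_p(n)}),\qquad c_p(v)=f(p^v)\prod_{p'\mid Q,\ p'\ne p}\overline{\chi_{p'}(p)}^{\,v}.$$
Each $F_p$ takes finitely many values and satisfies $F_p(1)=1$ and
$$F_p(n')=F_p(n)\quad\text{whenever }n'\equiv n\pmod{p^{v_p(n)+e_p}}.\tag{6}$$
Call $p\mid Q$ *singular* if no power of $p$ is a period of $F_p$.

**Proposition 7.** *If (2) holds and there are $r$ singular primes, then $\kappa_f(k)\asymp k^r$.*

*Proof.* Choose $t$ with $k\le p^t<pk$. By (6), the word $F_p(n+1)\cdots F_p(n+k)$ is determined by $n\bmod p^{t+e_p}$ together with its value at the multiple of $p^t$ in the window, if there is one. So $F_p$ has complexity $O(k)$. For nonsingular $p$ it has complexity $O(1)$. This gives the upper bound.

For singular $p$, choose $j_p\in[Q]$ with $j_p\equiv0\pmod{p^{e_p}}$ and $j_p\equiv1\pmod{Q/p^{e_p}}$. Put
$$H_p(s)=f(j_p+Qs)=F_p(j_p+Qs)\qquad(s\ge0).$$
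By (6), $H_p$ is $p$-adically locally constant.

We claim that $H_p$ is not eventually periodic. Suppose it has eventual period $p^aT$ with $p\nmid T$. Any $s\equiv s'\pmod{p^a}$ can be $p$-adically approximated by large multiples of $T$, so $H_p(s)=H_p(s')$. The numbers $j_p+Qs$ are dense in $p^{e_p}\mathbb Z_p$. So by (6), $F_p$ has period $p^{a+e_p}$ on the multiples of $p^{e_p}$. On the other integers it has period $p^{2e_p}$. This contradicts singularity.

By the Morse–Hedlund theorem, $H_p$ has more than $k/Q$ factors of length $\lfloor k/Q\rfloor$. Each of them occurs at every $s$ in some class modulo a power of $p$. By the Chinese remainder theorem, any choice of one such factor for each singular $p$ occurs at a common $s$. The word $f(Qs+1)\cdots f(Qs+k)$ determines this choice. Thus $\kappa_f(k)\ge(k/Q)^r$. $\square$

**Proof of Theorem 1(a).** Suppose that $\kappa_f(k)/k^A\not\to\infty$ for some $A$. Then the same holds for $g$. By Propositions 5 and 6, $g$ agrees with a Dirichlet character at all powers of all large primes. This gives (2) for a suitable $Q$. Proposition 7 completes the proof. $\square$

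## 4. Linear complexity

**Proposition 8.** *If $f$ is completely multiplicative and $\kappa_f(k)\le Ck$ for all $k$, then $f$ is automatic.*

*Proof.* If $f$ is dense, then (2) holds with at most one singular prime. So $f$ is periodic, or is $F_p$ times a periodic sequence. The sequence $c_p(v)=c_p(1)^v$ takes finitely many values, so it is eventually periodic. An automaton computes $F_p(n)$ by counting the trailing base-$p$ zeros of $n$, up to this eventual period, and reading the next $e_p$ digits. Hence $f$ is automatic.

Let $f$ be sparse. Then $S$ is the multiplicative monoid generated by the primes outside $Z$. If there is at most one such prime, $f$ has the form (1). We assume there are at least two and derive a contradiction.

**Step 1: few positions meet all factors.** Take $C$ to be an integer and put $C_1=11C+5$. We claim that for each $K\in\mathbb N$ there is a set $\Gamma_K$ of at most $C_1$ positions with the following property: every factor of $1_S$ with length in $[K,5K]$ has an occurrence that meets $\Gamma_K$. This is a familiar argument for string attractors; compare [KNP].

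Let $\Gamma_K$ consist of the multiples of $K$ that lie in the leftmost occurrence of some factor of length at most $5K$. It clearly has the required property. Suppose $\gamma\in\Gamma_K$ and $\gamma\ge6K$. Each interval $[s,s+11K)$ with $\gamma-6K<s\le\gamma-5K$ contains a leftmost occurrence, so it is itself a leftmost occurrence. Different $s$ therefore give different words. Hence $(|\Gamma_K|-5)K\le11CK$, as claimed.

**Step 2: $S(x)\gg x^\eta$ for some $\eta>0$.** A *gap* is a pair $(x,x+h)$ of consecutive elements of $S$, and $h$ is its length. Apply Step 1 to the words $10^{h-1}1$. A position lies in at most two occurrences of such words. So for each $y>0$, at most $2C_1$ different gap lengths lie in $[y,4y]$.

Since $S$ contains two primes, $S(x)\gg\log^2x$. So there are $D>2$ and elements $d_1<\dots<d_{2C_1+1}$ of $S\cap(D/2,D]$. Choose $0<\eta<1$ with $D^\eta<d_{i+1}/d_i$ for all $i$.

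Suppose that $h/x^{1-\eta}$ is unbounded over gaps. Choose a gap $(x,x+h)$ with $x>D$ at which this ratio is larger than at every earlier gap. Since $d_iS\subseteq S$, the open interval $(x/d_i,(x+h)/d_i)$ contains no element of $S$. It therefore lies in a gap $(x_i,x_i+h_i)$ with $x_i\le x/d_i$. Consequently
$$h/d_i\le h_i\le h(x_i/x)^{1-\eta}\le D^\eta h/d_i.$$
The $h_i$ are then $2C_1+1$ different gap lengths in $[h/D,4h/D]$, a contradiction. Thus $h\ll x^{1-\eta}$ for all gaps, and $S(x)\gg x^\eta$.

**Step 3: $S$ contains large Hilbert cubes.** A *run* is a finite set of consecutive elements of $S$. Its *span* is its maximum minus its minimum, plus $1$. Choose an integer $t$ so large that $L=2C_1t+1$ satisfies $\log_2(2L)<\eta t/3$.

We claim that a run $R$ with $2L\mu$ elements and span $s$ contains a run $R'$ with $\mu$ elements such that one of the following holds:

1. $\operatorname{span}(R')\le2^{-t}s$;
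2. $R'+a\subseteq R$ for some $a$ with $\operatorname{span}(R')\le a<s$.

To see this, split $R$ into $L$ runs of $2\mu$ elements each. If one has span at most $2^{-t}s$, the first alternative holds. Otherwise more than $2C_1$ of them have spans in a common range $[K,2K]$.

By Step 1, each of these has a translate which is a run and whose convex hull contains some $\gamma\in\Gamma_K$. This translate contains either the first $\mu$ elements of $S\cap[\gamma,\infty)$ or the last $\mu$ elements of $S\cap[1,\gamma)$. Two of our runs have the same $\gamma$ and the same side. They contain translates of the same run with $\mu$ elements, which gives the second alternative.

Apply the claim $n$ times, starting with the first $(2L)^n$ elements of $S$. Let $x$ be the largest of these. By Step 2, $\log_2x\le nt/2$ for large $n$. So the first alternative occurs at most $n/2$ times. The shifts from the second alternative are strictly decreasing. We obtain
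$$a_0+\{0,a_1\}+\dots+\{0,a_d\}\subseteq S,\qquad d\ge n/2,\qquad\log x\ll d,\tag{7}$$
with distinct $a_1,\dots,a_d\in[1,x]$.

**Step 4: such cubes cannot exist.** Bounds of the following type are due to Woods and to Dietmann and Elsholtz; see [DE]. We include the argument.

Let $p\in Z$ with $d\le p\le d^2/80$. Let $\nu_j$ be the number of classes modulo $p$ that contain at least $j$ of $a_1,\dots,a_d$. Partition these integers into layers, the $j$-th consisting of $\nu_j$ pairwise incongruent ones.

The Dias da Silva–Hamidoune theorem [DH] says that the sums of $h$ distinct elements of a $\nu$-element subset of $\mathbb F_p$ take at least $\min(p,h(\nu-h)+1)$ values. So the $j$-th layer has at least $\min(p,\lfloor\nu_j^2/4\rfloor+1)$ subset sums modulo $p$. The cube (7) misses $0\bmod p$, so the Cauchy–Davenport theorem gives $\sum_j\lfloor\nu_j^2/4\rfloor<p$. Hence $\sum_j\nu_j^2\le4p+d\le5p$.

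Put $T=d^2/(20p)$. By Cauchy–Schwarz, $\sum_{j\le T}\nu_j\le d/2$. The number of ordered pairs $i\ne i'$ with $p\mid a_i-a_{i'}$ is therefore
$$\sum_j(2j-1)\nu_j-d\ \ge\ \frac{Td}2-d\ \ge\ \frac{d^3}{80p}.$$
Multiplying by $\log p$ and summing over $p$ gives
$$\frac{d^3}{80}\sum_{p\in Z,\ d\le p\le d^2/80}\frac{\log p}p\le d^2\log x.$$
By Theorem 1(b), $\sum_{p\notin Z}(\log p)/p$ converges. So the displayed sum is $\log d+O(1)$, and $d\log d\ll\log x$. This contradicts (7) as $n\to\infty$. $\square$

## 5. Morphic sequences

We use the following results.

**(M1)** Every morphic sequence equals $\tau(\sigma^\infty(a))$ with $\sigma$ non-erasing and $\tau$ letter-to-letter [AS, Chapter 7].

**(M2)** If a morphic sequence is uniformly recurrent, meaning that each factor recurs with bounded gaps, then $\sigma$ can be taken primitive [Du, Theorem 3]. Such a sequence has complexity $O(k)$. If it is not periodic, then each of its factors with period $\pi$ has length $O(\pi)$ [DHS].

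**(M3)** (Pólya [Po].) Suppose that only finitely many primes divide the terms of a linear recurrence sequence $(n_j)$ of positive integers. Then, for some $T\geq1$, each subsequence $(n_{Tj+i})_j$ is eventually a geometric progression.

In §5.1 and §5.2, $f$ is morphic. Theorem 1 then applies with $A=2$.

### 5.1. Dense morphic sequences are automatic

Here (2) holds, so $f$ is uniformly recurrent by (6). By (M2), $f=\tau(y)$ with $y=\sigma^\infty(a)$ and $\sigma$ primitive. We may assume that $f$ is not periodic. By (M2) and Proposition 7 there is exactly one singular prime $p$. So $f=F_ph$, where $h$ has some period $T$. Put $e=e_p$.

We claim that, for $\ell\geq1$,
$$f(\ell+i)=f(i)\text{ for all }i\in[k]\quad\Longrightarrow\quad k\ll p^{v_p(\ell)}.\tag{8}$$
Let $v=v_p(\ell)$ and $i\in[k]$. If $p^{v+e}\mid i$, then (6) gives $f(i)=F_p(\ell)h(\ell+i)$. Otherwise $F_p(i)$ depends only on $i\bmod p^{v+2e}$. So the word $f(1)\cdots f(k)$ has period $Tp^{v+2e}$, and (M2) gives (8).

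Let $u$ be a nonempty prefix of $y$ that is followed by the letter $a$, and put $\ell_j=|\sigma^j(u)|$. Both $\sigma^j(a)$ and $\sigma^j(u)\sigma^j(a)$ are prefixes of $y$. By (8) and primitivity,
$$p^{v_p(\ell_j)}\gg|\sigma^j(a)|\gg_u\ell_j.$$
So the part of $\ell_j$ prime to $p$ is bounded, and the ratios $\ell_{j+1}/\ell_j$ lie in finitely many cosets of $p^{\mathbb Z}$. These ratios converge to the Perron eigenvalue $\lambda>1$ of $\sigma$, so they eventually equal $\lambda$. Being a rational algebraic integer, $\lambda$ is an integer.

We finish with a recoding that goes back to Dekking [De]. Cut $y$ before each occurrence of $a$. This writes $y$ as a sequence $z$ of words from a finite set $\mathcal R$. For $U\in\mathcal R$, the word $\sigma(U)$ is cut in the same way into words of $\mathcal R$. So $\sigma$ induces a morphism $\vartheta$ on the alphabet $\mathcal R$ that fixes $z$.

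Each $U\in\mathcal R$ is the difference of two prefixes of $y$ followed by $a$, one possibly empty. We can therefore fix $j$ with $|\sigma^{j+1}(U)|=\lambda|\sigma^j(U)|$ for all $U\in\mathcal R$. Define a morphism $\beta$ into a new alphabet by
$$\beta(U)=(U,1)(U,2)\cdots(U,|\sigma^j(U)|).$$
Then $|\beta\vartheta(U)|=\lambda|\beta(U)|$. Send $(U,i)$ to the $i$-th block of length $\lambda$ in $\beta\vartheta(U)$. This defines a morphism of constant length $\lambda$ that fixes $\beta(z)$. The sequence $y=\sigma^j(y)$ is a letter-to-letter image of $\beta(z)$. Hence $y$ and $f$ are automatic.

### 5.2. Sparse morphic sequences

Finitely supported sequences are automatic, so assume that $S$ is infinite. Write $f=\tau(y)$ with $y=\sigma^\infty(a)$ as in (M1), where every letter occurs in $y$. After replacing $\sigma$ by a power, we may assume that its incidence matrix $M$ has three properties:

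- each irreducible diagonal block is primitive or zero;
- the nonzero eigenvalues generate a torsion-free multiplicative group;
- $\ker M=\ker M^2$.

Then, for every word $u$ and all $j\ge1$, the length $|\sigma^j(u)|$ has the form $\sum_\mu P_\mu(j)\mu^j$. Here the $P_\mu$ are polynomials and $\mu$ runs over the nonzero eigenvalues. The spectral radius $\lambda\ge1$ is the only eigenvalue of modulus $\lambda$. From now on put $\ell_j=|\sigma^j(a)|$.

Form a directed graph on the alphabet. For each letter $b$ and each $i\le|\sigma(b)|$, there is an edge $e=(b,i)$ from $b$ to the $i$-th letter of $\sigma(b)$. Let $\pi(e)$ be the prefix of $\sigma(b)$ of length $i-1$. Paths $e_1\cdots e_j$ from $a$ correspond bijectively to positions $n\in[\ell_j]$ by
$$n=1+\sum_{i=1}^j|\sigma^{j-i}(\pi(e_i))|,\tag{9}$$
and the path ends at the letter $y_n$.

Call such a path *accepted* if $e_1\ne(a,1)$ and it ends at a letter $b$ with $\tau(b)\ne0$. Accepted paths of length $j$ correspond to the elements of $S\cap(\ell_{j-1},\ell_j]$. Call a letter *live* if some path from it, possibly empty, ends at a letter $b$ with $\tau(b)\ne0$.

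**Lemma 9.** *No live letter $b$ occurs twice in a word $\sigma^t(b)$.*

*Proof.* We use additive cubes, in the spirit of [Ko1]. Suppose that $\sigma^t(b)$ contains $bvb$. Choose $s$ such that $\tau(\sigma^s(b))$ has a nonzero letter, and put $a_i=|\sigma^{s+ti}(bv)|>0$. The word $\sigma^{s+t(i+1)}(b)$ contains two copies of $\sigma^{s+ti}(b)$ at distance $a_i$. By induction, $S$ contains a translate of $\{0,a_0\}+\dots+\{0,a_j\}$ for every $j$.

Let $p\in Z$. If $p\nmid a_i$ for infinitely many $i$, then $p^2$ of the $a_i$ lie in one invertible class modulo $p^2$. Then $S$ meets every class modulo $p^2$, including the class of $p$, which is impossible. So $p\mid a_i$ for all large $i$.

By Cayley–Hamilton, some tail $(a_i)_{i\ge i_0}$ satisfies a monic integer recurrence with constant term $c\ne0$. If $p\nmid c$, running the recurrence backwards gives $p\mid a_{i_0}$. So every prime in the infinite set $Z$ divides $ca_{i_0}$, a contradiction. $\square$

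A primitive integer matrix other than $(1)$ has a power with a diagonal entry at least $2$. By Lemma 9, the graph on the live letters is therefore acyclic, apart from at most one loop at each vertex. In particular, it has only countably many infinite paths. An accepted path is determined by one of finitely many loop-free paths together with the number of times it uses each loop. It never uses the loop at $a$.

Take an accepted path through a vertex other than $a$ that carries a loop. Let $n_j$ be the integer obtained by using this loop $j$ times and keeping the rest of the path fixed. We call $(n_j)$ a *pumped sequence*. Such sequences exist because $S$ is infinite. We have $n_j\in S$, and $f(n_j)$ does not depend on $j$. Moreover $\ell_{j+j_0-1}<n_j\le\ell_{j+j_0}$ for a fixed $j_0$. By (9), there are polynomials $P_\mu$ with
$$n_j=\sum_\mu P_\mu(j)\mu^j\qquad(j\ge1).\tag{10}$$
Here $\mu$ runs over the nonzero eigenvalues. These include $1$, which comes from the block of $a$.

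#### The case $\lambda>1$

Every letter occurs in $y$, so $|\sigma^j(u)|\ll_u\ell_j$ for every word $u$. Hence $\ell_j\gg\lambda^j$. It follows that $\ell_j\sim cj^D\lambda^j$ for some $c>0$ and $D\ge0$, and that $\gamma(u)=\lim_j|\sigma^j(u)|/\ell_j$ exists.

Let $\mathcal C\subseteq[1/\lambda,1]$ be the compact set of limit points of $n/\ell_j$, where $j\to\infty$ and $n\in S\cap(\ell_{j-1},\ell_j]$. **The set $\mathcal C$ is countable.** Indeed, along a subsequence the accepted paths converge to an infinite path $e_1e_2\cdots$ through live letters. Since $\ell_{j-i}\ll\lambda^{-i}\ell_j$, dominated convergence in (9) shows that the limit point is $\sum_i\lambda^{-i}\gamma(\pi(e_i))$. There are only countably many such paths.

**Only finitely many primes divide elements of $S$.** Suppose not. Then $S$ contains powers $q_1,q_2,\ldots>1$ of distinct primes. Fix a pumped sequence $(n_j)$. By (10), $n_j/\ell_j$ tends to some $\alpha>0$. Also $(n_j)_{j\ge1}$ satisfies a monic integer recurrence with constant term $c'\ne0$, so it is purely periodic modulo every integer coprime to $c'$.

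Discard finitely many $q_i$ so that the remaining ones are coprime to $c'n_1$ and generate a group that meets $\lambda^{\mathbb Z}$ trivially. The second condition can be achieved because the $q_i$ are multiplicatively independent and the intersection is cyclic.

Let $m$ be a product of distinct $q_i$. Then $(m,n_j)=1$ for infinitely many $j$, and $mn_j\in S$ for these $j$. So $m\alpha\in\lambda^{\mathbb Z}\mathcal C$. Let $\Sigma$ be the set of all finite sums of distinct $\log q_i$ in the circle $\mathbb R/(\log\lambda)\mathbb Z$. We have shown that $\Sigma$ lies in a countable compact set.

Apply the pigeonhole principle to the partial sums of $\log q_N,\log q_{N+1},\dots$. It gives nonempty sums arbitrarily close to $0$ that use only indices at least $N$. They are nonzero by our choice of the $q_i$. Hence $\Sigma$ has no isolated point. Its closure is then perfect and therefore uncountable, a contradiction.

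We can now apply (M3) to every pumped sequence. The numbers $\mu^T$ are distinct by torsion-freeness. By uniqueness of the representation as an exponential polynomial, (10) has a single term, and its polynomial is constant. Since $n_j\asymp\ell_j$, we obtain
$$n_{j+1}=\lambda n_j\qquad\text{for all }j\ge1.$$
In particular $\lambda$ is rational, and hence an integer.

Thus, if an accepted path already uses a loop, using that loop once more multiplies the integer by $\lambda$ and preserves the value of $f$. Only finitely many accepted paths use each loop at most once. So $S$ is the union of a finite set and finitely many sets $\{b\lambda^j:j\ge0\}$, on each of which $f$ is constant. Hence $f$ is $\lambda$-automatic.

#### The case $\lambda=1$

Now the lengths $|\sigma^j(u)|$ and all pumped sequences are polynomials in $j$ for $j\ge1$. Let $\ell_j$ have degree $d\geq1$ and leading coefficient $c$. We use the following observation.

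$(*)$ *Let $P\in\mathbb Q[x]$ satisfy $P(j)\in S$ for all large integers $j$. If $P$ has an irreducible factor of multiplicity $e$, then $p^e\in S$ for a set of primes of positive lower relative density. In particular $S(x)\gg x^{1/e}/\log x$, and $e\ge2$.*

To prove it, let $R\in\mathbb Z[x]$ be the irreducible factor. By the prime ideal theorem, $R$ has a root modulo $p$ for a set of primes of positive lower relative density. For large $p$ this root is simple and is not a root of any other irreducible factor of $P$. So there are arbitrarily large $j$ with $p\,\|\,R(j)$ and $p^e\,\|\,P(j)$. Hence $p^e\in S$. Theorem 1(b) excludes $e=1$.

Suppose that an accepted path visits two vertices other than $a$ that carry loops. Use the later loop $t$ times and the earlier loop $j-t$ times, where $j>t$. In (9), the contributions are as follows:

- the edges before the earlier loop give a polynomial in $j$;
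- the earlier loop gives $\Phi(j)-\Phi(t)$, where $\Phi$ is a polynomial on the positive integers;
- the remaining edges give a quantity depending only on $t$.

So $P(j)+c_t\in S$ for all $j>t\geq1$, where $P$ is a nonconstant polynomial independent of $t$. The constants $c_t$ are distinct, since different paths of equal length give different integers. For all but finitely many $t$, the polynomial $P+c_t$ has no repeated root. This contradicts $(*)$.

Therefore $S$ is the union of a finite set and finitely many pumped sequences $P_i(j)$. Each $P_i$ has degree $d$ and leading coefficient $c$, so $S(x)\ll x^{1/d}$. By $(*)$, every irreducible factor of $P_i$ has multiplicity at least $\max(d,2)$. Hence $d\ge2$ and
$$P_i(j)=c(j+\beta_i)^d\qquad\text{with }\beta_i\in\mathbb Q.$$
Moreover $p^d\in S$ for infinitely many primes $p$.

A large $p^d\in S$ is a value of some $P_i$, so $c=\alpha^d$ with $\alpha\in\mathbb Q_{>0}$. Thus all large elements of $S$ are $d$-th powers. For any $n\in S$ we have $np^d\in S$ for arbitrarily large primes $p$, so $n$ is a $d$-th power too.

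The rational numbers $\alpha(j+\beta_i)$ have integral $d$-th powers, so they are integers, and $\alpha\in\mathbb N$. Since $f$ is constant on each pumped sequence, the multiplicative function $g(m)=f(m^d)$ has eventual period $\alpha$. If $m\equiv m'\pmod\alpha$, choose a large prime $p\nmid mm'$ with $g(p)\ne0$. Then
$$g(m)g(p)=g(mp)=g(m'p)=g(m')g(p).$$
So $g$ is periodic, and $f$ is as in Theorem 2(ii).

### 5.3. Completion of the proofs

**Proof of Theorem 2.** Sections 5.1 and 5.2 prove necessity, and automatic sequences are morphic. It remains to show that a sequence as in (ii) is morphic. Let $g$ have period $T$. The polynomial
$$\Delta(j)=(j+2)^d-(j+1)^d-1$$
has nonnegative integer coefficients. Hence $\Delta(j)=\sum_{i<d}e_i\binom ji$ with integers $e_i\ge0$.

Take letters $a$, $b_s$ for $s\in\mathbb Z/T\mathbb Z$, and $z_0,\dots,z_{d-1}$. Put $w=b_1z_0^{e_0}\cdots z_{d-1}^{e_{d-1}}$ and
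$$\sigma(a)=aw,\qquad\sigma(b_s)=b_{s+1},\qquad\sigma(z_0)=z_0,\qquad\sigma(z_i)=z_iz_{i-1}\quad(i\ge1).$$
Let $\tau$ send $b_s$ to $g(s)$, send $z_0$ to $0$, and erase all other letters. The word $\sigma^j(z_i)$ contains $\binom ji$ copies of $z_0$. So $\tau(\sigma^j(w))=g(j+1)\,0^{\Delta(j)}$, and $\tau(\sigma^\infty(a))=f$. $\square$

**Proof of Theorem 3.** Automatic sequences are morphic and have complexity $O(k)$. A completely multiplicative morphic sequence is automatic by Theorem 2, since case (ii) is never completely multiplicative. Proposition 8 gives the remaining implication. $\square$

## References

- **[AS]** J.-P. Allouche, J. Shallit, *Automatic Sequences*, Cambridge University Press, 2003.
- **[BS]** J. Bell, D. Smertnig, *Mahler series with multiplicative coefficient sequences*, arXiv:2603.23456.
- **[Bo]** C. Bodart, *A virtually nilpotent group whose Green series is not D-finite*, arXiv:2409.13395.
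- **[De]** F. M. Dekking, *The spectrum of dynamical systems arising from substitutions of constant length*, Z. Wahrsch. Verw. Gebiete 41 (1978).
- **[DH]** J. A. Dias da Silva, Y. O. Hamidoune, *Cyclic spaces for Grassmann derivatives and additive theory*, Bull. London Math. Soc. 26 (1994).
- **[DE]** R. Dietmann, C. Elsholtz, *Hilbert cubes in arithmetic sets*, arXiv:1510.05260.
- **[Du]** F. Durand, *Decidability of uniform recurrence of morphic sequences*, Internat. J. Found. Comput. Sci. 24 (2013); arXiv:1204.5393.
- **[DHS]** F. Durand, B. Host, C. Skau, *Substitutional dynamical systems, Bratteli diagrams and dimension groups*, Ergodic Theory Dynam. Systems 19 (1999).
- **[FHK]** N. Frantzikinakis, B. Host, B. Kra, *The polynomial multidimensional Szemerédi theorem along shifted primes*, Israel J. Math. 194 (2013); arXiv:1009.1484.
- **[GTZ]** B. Green, T. Tao, *Linear equations in primes*, Ann. of Math. 171 (2010), and *The Möbius function is strongly orthogonal to nilsequences*, ibid. 175 (2012); B. Green, T. Tao, T. Ziegler, *An inverse theorem for the Gowers $U^{s+1}[N]$-norm*, ibid. 176 (2012).
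- **[Hu]** Y. Hu, *Subword complexity and (non)-automaticity of certain completely multiplicative functions*, arXiv:1605.09403.
- **[KKL]** S. Kasjan, O. Klurman, M. Lemańczyk, *On some classification problems of multiplicative functions*, arXiv:2505.07277.
- **[KK1]** O. Klurman, P. Kurlberg, *A note on multiplicative automatic sequences*, arXiv:1904.04337.
- **[KK2]** O. Klurman, P. Kurlberg, *A note on multiplicative automatic sequences, II*, arXiv:1905.10897.
- **[KNP]** T. Kociumaka, G. Navarro, N. Prezza, *Toward a definitive compressibility measure for repetitive sequences*, IEEE Trans. Inform. Theory 69 (2023).
- **[Ko1]** J. Konieczny, *On multiplicative automatic sequences*, arXiv:1905.11981.
- **[Ko2]** J. Konieczny, *On asymptotically automatic sequences*, arXiv:2305.09885.
- **[KLM]** J. Konieczny, M. Lemańczyk, C. Müllner, *Multiplicative automatic sequences*, Math. Z. 300 (2022), 1297–1318.
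- **[Li]** S. Li, *On completely multiplicative automatic sequences*, J. Number Theory 213 (2020).
- **[MRTTZ]** K. Matomäki, M. Radziwiłł, T. Tao, J. Teräväinen, T. Ziegler, *Higher uniformity of bounded multiplicative functions in short intervals on average*, Ann. of Math. 197 (2023), 739–857.
- **[Mo]** H. L. Montgomery, *The analytic principle of the large sieve*, Bull. Amer. Math. Soc. 84 (1978).
- **[Po]** G. Pólya, *Arithmetische Eigenschaften der Reihenentwicklungen rationaler Funktionen*, J. Reine Angew. Math. 151 (1921).
- **[Ti]** R. Tijdeman, *On integers with many small prime factors*, Compositio Math. 26 (1973).
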